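# The critical order of Hörmander's symbol classes on modulation and α-modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when all pseudo-differential operators with symbols in $S^m_{\rho,\delta}$ are bounded on $M^{p,q}(\mathbb R^n)$, for all $0<p,q\le\infty$ and $0\le\rho,\delta\le1$. For $\delta\le\rho$ and $\delta<1$ the condition is
$$m\le-\delta n\max\{|1/p-1/2|,\ |1/q-1/2|,\ |1/p-1/q|\}.$$
Sugimoto and Tomita obtained the sharp condition for $p=2$. For $\delta<1$ we also solve the problem for operators between two α-modulation spaces with the same α, including all endpoints.

## 1. Introduction

For $0\le\rho,\delta\le1$, the class $S^m_{\rho,\delta}$ consists of the smooth symbols with $|\partial_x^\gamma\partial_\xi^{\gamma'}\sigma|\lesssim\langle\xi\rangle^{m+\delta|\gamma|-\rho|\gamma'|}$. We do not assume $\delta\le\rho$. Put
$$\sigma(x,D)f=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\hat f(\xi)\,d\xi .$$
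As in [KT], *bounded* means that the norm estimate holds for all $f\in\mathcal S$. The α-modulation spaces $M^{s,\alpha}_{p,q}$ are defined in §2. One has $M^{0,0}_{p,q}=M^{p,q}$ and $M^{s,1}_{p,q}=B^s_{p,q}$.

### Previous results

Let $1<p,q<\infty$, $\delta\le\rho$ and $\delta<1$. Sugimoto and Tomita [ST1, ST2] proved that, for all of $\mathrm{Op}(S^m_{\rho,\delta})$ to be bounded on $M^{p,q}$,
$$m\le-\delta n\left|\tfrac1q-\tfrac12\right|\quad\text{is necessary,}\tag{1}$$
$$m\le-\delta n\Big(\left|\tfrac1p-\tfrac12\right|+\max\big\{\left|\tfrac1p-\tfrac12\right|,\left|\tfrac1q-\tfrac12\right|\big\}\Big)\quad\text{is sufficient.}\tag{2}$$
For $\delta>0$ these agree only when $p=2$. They also found Calderón–Zygmund operators that are unbounded on $M^{p,q}$ when $q\ne2$.

Kato and Tomita [KT], improving results of Borup and Nielsen, proved that $\mathrm{Op}(S^0_{\rho,\delta})$ is bounded on every $M^{s,\alpha}_{p,q}$ if $\delta\le\alpha\le\rho$ and $\alpha<1$. They showed that $\delta\le\alpha$ is necessary when $p=2$, $1<q<\infty$, $q\neq2$ and $\rho\ge\max(\alpha,\delta)$. They also gave counterexamples with $\rho=\delta<\alpha$ and $p<1$.

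Sharp orders are known for $L^2=M^{2,2}$ [Hö, Ho, C], and for $S^m_{\rho,\rho}$ on Besov spaces [P], where the order is Fefferman's [F]. To my knowledge, the gap between (1) and (2) has remained open.

### New results

Put
$$\Delta(p,q)=\max\big\{\left|\tfrac1p-\tfrac12\right|,\left|\tfrac1q-\tfrac12\right|,\left|\tfrac1p-\tfrac1q\right|\big\}.$$

**Theorem 1.** *Let $0<p,q\le\infty$, $0\le\rho,\delta\le1$, and*
$$m_*=-n\delta\,\Delta(p,q)-n(\delta-\rho)_+\big(1-\max\{\tfrac12,\tfrac1p,\tfrac1q\}\big)_+ .$$
*All operators in $\mathrm{Op}(S^m_{\rho,\delta})$ are bounded on $M^{p,q}(\mathbb R^n)$ if and only if $m\le m_*$, except when $\delta=1$ and $q\ge\max(2,p)$. In that case the condition is $m<m_*$.*

So neither (1) nor (2) is sharp in general. For $p=q$ the loss in (2) is halved. For $q=2\ne p$ and $\delta>0$ the true order lies strictly between the two.

For the general theorem, write $u_i=1/p_i$, $v_i=1/q_i$, $\beta=\max(\alpha,\delta)$, and
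$$a=\max\{\tfrac12,u_2,v_1\}-v_1,\qquad a'=\max\{1,u_2,v_1\}-v_1,$$
$$b_i=v_2-\min\{\tfrac12,u_i,v_2\},\qquad d=(\tfrac12-u_1)_+ .$$
Define
$$\Gamma=\begin{cases}(\delta-\alpha)(a+b_1)+(\delta-\rho)_+(a'-a),&\alpha\le\min(\rho,\delta),\\
(\delta-\alpha)(a'+b_1)+(\alpha-\rho)(u_2+d)+\min(\delta-\alpha,\alpha-\rho)(b_2-b_1),&\rho\le\alpha\le\delta,\\
(\alpha-\rho)_+\big(d+(u_2-\frac12)_+\big)+(\delta-\rho)_+\min(u_2,\frac12),&\delta\le\alpha.\end{cases}$$
The formulas agree where their ranges overlap.

**Theorem 2.** *Let $0\le\alpha,\rho\le1$, $0\le\delta<1$, $0<p_i,q_i\le\infty$ and $m,s_i\in\mathbb R$. Put*
$$\varepsilon=m+s_2-s_1+n\big[\Gamma+\alpha(u_1-u_2)+(1-\beta)(v_2-v_1)_+\big].$$
*All operators in $\mathrm{Op}(S^m_{\rho,\delta})$ are bounded from $M^{s_1,\alpha}_{p_1,q_1}$ to $M^{s_2,\alpha}_{p_2,q_2}$ if and only if $p_1\le p_2$ and*
$$\varepsilon\le0\ \text{ when } q_1\le q_2,\qquad \varepsilon<0\ \text{ when } q_1>q_2.\tag{3}$$

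**Corollary 3.** *Let $\delta<1$. All of $\mathrm{Op}(S^0_{\rho,\delta})$ is bounded on $M^{s,\alpha}_{p,q}$ exactly when*

- *$\delta\le\alpha\le\rho$, if $p\ne2$;*
- *$\delta\le\min(\alpha,\rho)$, if $p=2\ne q$;*
- *$\delta\le\rho$, if $p=q=2$.*

Thus the Kato–Tomita condition is necessary for every $p\ne2$. The next corollary includes the case $q=2\neq p$, which [ST1] does not cover.

**Corollary 4.** *For every $(p,q)\ne(2,2)$ there is an $L^2$-bounded Calderón–Zygmund operator $T$ that is unbounded on $M^{p,q}$. Its kernel satisfies the standard derivative estimates of all orders, and both $T$ and its transpose annihilate all polynomials.*

### Method and credit

We reduce to a model operator at one frequency scale and compute its largest possible norm up to constants. The reduction combines the decomposition in [ST1] with the Fourier series method of Coifman and Meyer [CM].

The upper bounds pass through local $L^2$ norms instead of the dilation estimates used in [ST1]. Such norms are used for $S_{0,0}$ symbols in [KMT]. The lower bounds combine Rudin–Shapiro polynomials with the device, used in [ST2], of giving separated bumps different frequencies. The example for $\delta=1$ follows the idea of Ching [C].

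For $\delta\le\alpha$ the model problem is a frequency-localized $L^{p_1}\to L^{p_2}$ estimate of a classical kind (compare [F, AH, P]). We include its short proof without claiming novelty for it.

## 2. Preliminaries

Write $Q(t)=[-t,t]^n$ and $\operatorname{spec}f=\operatorname{supp}\hat f$. We say that $f$ has *bandwidth $O(t)$* if its spectrum lies in a cube of side $O(t)$, with any centre.

Fix an even smooth $\phi\ge0$, supported in $[-\frac34,\frac34]$, with $\sum_{k\in\mathbb Z}\phi(\cdot-k)=1$. Then $\phi=1$ on $[-\frac14,\frac14]$. Put $\varphi=\phi^{\otimes n}$ and
$$\Box^t_k=\varphi(D/t-k),\qquad \|f\|_{p,q;t}=\big\|\,\|\Box_k^tf\|_p\big\|_{\ell^q_k}.$$
We omit $t$ when $t=1$.

Let $(\psi_j)_{j\ge0}$ be a Littlewood–Paley partition of unity, with $\psi_j$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. With $t_j=2^{\lfloor j\alpha\rfloor}$, set
$$\|f\|_{M^{s,\alpha}_{p,q}}=\big\|2^{js}\|\psi_j(D)f\|_{p,q;t_j}\big\|_{\ell^q_j}.$$

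We use the inequalities of Peetre and Nikol'skii [T, §§1.3–1.4]. If $f\in\mathcal S$ has bandwidth $O(t)$, $L_0>n/p$ and $\tilde p\ge p$, then
$$\Big\|\sup_y\langle ty\rangle^{-L_0}|f(\cdot-y)|\Big\|_p\lesssim\|f\|_p,\qquad \|f\|_{\tilde p}\lesssim t^{n/p-n/\tilde p}\|f\|_p .$$
Together with finite overlap of supports, they give the following standard facts.

**(P1)** A Fourier multiplier with $|\partial^\gamma\chi|\lesssim t^{-|\gamma|}$ for all $\gamma$ is $L^p$-bounded on functions of bandwidth $O(t)$, and hence bounded for $\|\cdot\|_{p,q;t}$. On such functions, $\|f\|_{p,q;t}\approx\|f\|_p$. Translations and modulations are uniformly bounded for $\|\cdot\|_{p,q;t}$, and comparable values of $t$ give equivalent quasi-norms.

**(P2)** If $B\ge t$, then $\big\|\|\Box^B_\kappa f\|_{p,q;t}\big\|_{\ell^q_\kappa}\approx\|f\|_{p,q;t}$. If also $\operatorname{spec}g_\kappa\subset B\kappa+Q(CB)$, then $\|\sum g_\kappa\|_{p,q;t}\lesssim\big\|\|g_\kappa\|_{p,q;t}\big\|_{\ell^q}$.

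**(P3)** If $\langle\xi\rangle\approx2^j$ on $\operatorname{spec}g_j$, then $\|\sum g_j\|_{M^{s,\alpha}_{p,q}}\lesssim\big\|2^{js}\|g_j\|_{p,q;t_j}\big\|_{\ell^q}$. The two sides are equivalent if each $\operatorname{supp}\psi_i$ meets at most one of the spectra.

**(P4)** If $\operatorname{spec}g\subset Q(\lambda)$ and $1\le t\le\lambda$, then $\|g\|_p$, $\|g\|_{p,q;t}$ and $\|g\|_{M^{s,\alpha}_{p,q}}$ agree up to factors $C\lambda^C$.

The functions $\psi_j\varphi(\cdot/t_j-k)$ form a partition of unity adapted to cubes of side $\approx\langle\xi\rangle^\alpha$. So (P1) also shows that our definition of $M^{s,\alpha}_{p,q}$ is equivalent to the usual one.

For $N$ functions $g_k$ and $0<z\le\infty$ we have
$$\|g_k\|_{L^p(\ell^z)}\le N^{\max\{1/z,1/p,1/q\}-1/q}\|g_k\|_{\ell^q(L^p)},\tag{4}$$
$$\|g_k\|_{\ell^q(L^p)}\le N^{1/q-\min\{1/z,1/p,1/q\}}\|g_k\|_{L^p(\ell^z)}.\tag{5}$$
To see this, pass through $\ell^{\min(z,p,q)}$ in (4) and $\ell^{\max(z,p,q)}$ in (5), using the inequalities of Minkowski and Hölder.

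### Local $L^2$ averages

Fix $L$ large in terms of $n$ and $p_1$. Choose $w\approx\langle x\rangle^{-L}$ with spectrum in $Q(1)$, by convolving $\langle x\rangle^{-L}$ with a nonnegative band-limited Schwartz function. Put
$$A_tf(x)=t^{n/2}\|w(t(x-\cdot))f\|_2 .$$

**Lemma 5.**

(a) *$(\sum_k|\Box^t_kf|^2)^{1/2}\lesssim A_tf$.*

(b) *If the sets $\operatorname{spec}g_\ell+Q(t)$ overlap at most $N$ times, then*
$$A_t\Big(\sum g_\ell\Big)\le N^{1/2}\Big(\sum(A_tg_\ell)^2\Big)^{1/2}=N^{1/2}A_t\Big(\big(\textstyle\sum|g_\ell|^2\big)^{1/2}\Big).$$

(c) *$A_{t'}(A_tf)\lesssim A_tf$ for $t\le t'$.*

(d) *If $f$ has bandwidth $O(1)$, $r\le1$ and $p\ge p_1$, then $\|A_rf\|_p\lesssim r^{-n(1/p-1/2+d)}\|f\|_{p_1}$.*

*Proof.* (a) By scaling take $t=1$. Then $\Box_kf(x)=\int e^{ik\cdot y}\check\varphi(y)f(x-y)\,dy$. Apply Bessel's inequality on each cube $2\pi\nu+Q(\pi)$, and sum over $\nu$ using the decay of $\check\varphi$.

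(b) Apply Plancherel and Cauchy–Schwarz to the functions $w(t(x-\cdot))g_\ell$.

(c) We have $(A_tf)^2=W_t*|f|^2$ with $W_t\approx t^n\langle tx\rangle^{-2L}$, and $W_{t'}*W_t\lesssim W_t$.

(d) Nikol'skii's inequality if $p_1\le2$, and Hölder's inequality if $p_1\ge2$, give
$$A_rf(x)\lesssim r^{n\min(1/2,u_1)}\|\langle r(x-\cdot)\rangle^{-L/2}f\|_{p_1}.$$
By Minkowski's inequality the last factor has $L^p_x$ quasi-norm $O(r^{-n/p}\|f\|_{p_1})$. Finally, $\min(\frac12,u_1)=\frac12-d$. ∎

## 3. The problem at one scale

In this section $p_1\le p_2$. An *$(r,R)$-operator* is an operator
$$Tf=\sum_{\ell\in\mathbb Z^n}h_\ell\,\Box^r_\ell f,\qquad\|h_\ell\|_\infty\le1,\quad\operatorname{spec}h_\ell\subset Q(4R).$$
Note that $\operatorname{spec}Tf\subset\operatorname{spec}f+Q(4R)$.

Let $r,R\in2^{\mathbb Z}$, put $B=\max(1,R)$, and assume $r\le B$. Define
$$\mathcal N(r,R)=\begin{cases}(R/r)^{a'}r^aR^{b_1},&1\le r\le R\quad\text{(I)},\\
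r^{-u_2-d}R^{a'+b_1}\min(R,1/r)^{b_2-b_1},&r\le1\le R\quad\text{(II)},\\
r^{-d-(u_2-1/2)_+}\max(1,R/r)^{\min(u_2,1/2)},&r,R\le1\quad\text{(III)}.\end{cases}$$

**Proposition 6.** *The following hold with constants independent of $r$ and $R$.*

(i) *For every $(r,R)$-operator $T$ and every $f\in\mathcal S$ of bandwidth $O(B)$,*
$$\|Tf\|_{p_2,q_2}\lesssim\mathcal N(r,R)^n\|f\|_{p_1,q_1}.$$

(ii) *The reverse inequality holds for some $(r,R)$-operator $T$ and some $0\ne f\in\mathcal S$ with spectrum in $Q(4B)$. If $r=B$, all the $h_\ell$ may be taken equal.*

### Proof of (i)

Let $u_*$ be the point of $[u_2,u_1]$ nearest to $\min(\frac12,v_2)$. We use an intermediate exponent $p=1/u$ with $u\in\{u_2,u_*\}$.

If $u_*>u_2$, then $u_*\le\frac12$. So for both choices of $u$,
$$\max\{\tfrac12,u,v_1\}-v_1=a,\qquad\max\{1,u,v_1\}-v_1=a'.$$
Put $b(u)=v_2-\min\{\frac12,u,v_2\}$. The definition of $u_*$ gives
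$$b(u_2)=b_2,\qquad b(u_*)=b_1,\qquad u_*-u_2=b_2-b_1 .$$

If $g$ has bandwidth $O(\lambda)$ with $\lambda\ge1$, then
$$\|A_1g\|_p\lesssim\lambda^{na}\|g\|_{p_1,q_1},\tag{6}$$
$$\|g\|_{p_2,q_2}\lesssim\lambda^{nb(u)}\|A_1g\|_p.\tag{7}$$
For (6), apply Lemma 5(b) to $g=\sum\Box_kg$, then (4) with $z=2$, then Lemma 5(d) with $r=1$. For (7), apply Nikol'skii's inequality to each $\Box_kg$, then (5) with $z=2$, then Lemma 5(a).

**Case I.** We have $A_1(Tf)\le\sum_\ell A_1(\Box^r_\ell f)$, with $O((R/r)^n)$ nonzero terms. By (4) with $z=1$, (6) and (P2),
$$\|A_1(Tf)\|_p\lesssim(R/r)^{na'}r^{na}\|f\|_{p_1,q_1}.\tag{8}$$
Now apply (7) with $\lambda=R$ and $u=u_*$.

**Case II.** If $r\le 1$ and $g$ has bandwidth $O(1)$, Cauchy–Schwarz and Lemma 5(a) give
$$|Tg|\lesssim r^{-n/2}A_rg.\tag{9}$$
By Lemma 5(c), $A_1(Tf)\lesssim r^{-n/2}\sum_kA_r(\Box_kf)$, with $O(R^n)$ nonzero terms. By (7), (4) with $z=1$, and Lemma 5(d),
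$$\|Tf\|_{p_2,q_2}\lesssim\big(r^{-u-d}R^{a'+b(u)}\big)^n\|f\|_{p_1,q_1}.$$
Take $u=u_2$ if $R\le1/r$, and $u=u_*$ otherwise.

**Case III.** Here the two quasi-norms are equivalent to $\|f\|_{p_1}$ and $\|Tf\|_{p_2}$. Put $K=\max(1,R/r)$. The sets $\operatorname{spec}(h_\ell\Box^r_\ell f)+Q(r)$ overlap $O(K^n)$ times. So Lemma 5(b), (a) and (c) give
$$A_r(Tf)\lesssim K^{n/2}A_rf.$$

Let $\theta=\min(1,2u_2)$. On the cube $x+Q(1/r)$, the $L^{p_2}$ mean of $Tf$ is at most its $L^2$ mean to the power $\theta$, times its supremum to the power $1-\theta$. On this cube $A_rf\approx A_rf(x)$. By the last display and (9), the $L^{p_2}$ mean is therefore
$$\lesssim K^{n\theta/2}r^{-n(1-\theta)/2}A_rf(x).$$
Take the $L^{p_2}_x$ quasi-norm and apply Lemma 5(d). ∎

### Proof of (ii)

The last assertion follows from the first. Indeed, if $r=B$, only $O(1)$ terms $h_\ell\Box^r_\ell f$ are nonzero. Choose the largest one, replace $f$ by $\Box^r_\ell f$ and every coefficient by $h_\ell$, and use (P1).

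Tensor products of one-dimensional $(r,R)$-operators are $(r,R)$-operators, and $\|\cdot\|_{p,q}$ is multiplicative on tensor products. So we may assume $n=1$.

For periodic $F$, let $|F|_p$ be its $L^p$ mean over a period. Fix a positive $\Phi\in\mathcal S(\mathbb R)$ with spectrum in $[-\frac1{16},\frac1{16}]$. Then
$$\|\Phi F\|_p\approx\|\Phi^2F\|_p\approx|F|_p\quad\text{for $2\pi$-periodic }F.$$

We use two families of polynomials. For $M=1,2,4,\dots$, the Rudin–Shapiro polynomials are defined by
$$P_1=\tilde P_1=1,\qquad P_{2M}=P_M+e^{iMx}\tilde P_M,\qquad\tilde P_{2M}=P_M-e^{iMx}\tilde P_M .$$
They have coefficients $\pm1$ at the frequencies $0,\dots,M-1$, and $|P_M|^2+|\tilde P_M|^2=2M$. Since $|P_M|_2=M^{1/2}$, it follows that $|P_M|_p\approx M^{1/2}$ for all $p$.

For an integer $M\ge1$, let $D_M(x)=\sum_k\phi(6k/M)e^{ikx}$. Its frequencies satisfy $|k|\le M/8$, and its coefficients equal $1$ for $|k|\le M/24$. Poisson summation gives $|D_M(x)|\lesssim M\langle Mx\rangle^{-L}$ on $[-\pi,\pi]$. Also $D_M(x)\gtrsim M$ for $|x|\le1/M$. Hence $|D_M|_p\approx M^{1-1/p}$.

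**Case III.** Put $M=1/r$, $K=\max(1,R/r)$ and $W=M/K$.

Let $F=\sum c_\ell e^{i\ell x}$ be $D_{24M}$ if $p_1\le2$, and $e^{-2iMx}P_{4M}$ otherwise. Then $|c_\ell|=1$ for $|\ell|\le M$, and $|F|_{p_1}\approx M^{1-u_1-d}$.

Let $G=\sum_{|\kappa|<W}g_\kappa e^{i\kappa x}$ be $P_W$ if $p_2\le2$, and $D_W$ otherwise. Then $|g_\kappa|\le1$ and $|G|_{p_2}\approx W^{1-\min(u_2,1/2)}$.

For $\ell=K\kappa+\mu$ with $|\kappa|<W$ and $0\le\mu<K$, put $h_\ell=g_\kappa c_\ell^{-1}e^{-ir\mu x}$. Put $h_\ell=0$ otherwise. For $f(x)=\Phi(rx)F(rx)$ we get $Tf(x)=K\Phi(rx)G(Krx)$. Therefore
$$\frac{\|Tf\|_{p_2}}{\|f\|_{p_1}}\approx M^{u_2-u_1}\frac{KW^{1-\min(u_2,1/2)}}{M^{1-u_1-d}}=\mathcal N(r,R).$$

**Cases I and II.** Put $\tau=\min(r,1)$. Call a trigonometric polynomial *admissible* if its frequencies lie in $\tau\mathbb Z$ and within $\frac18$ of $\mathbb Z$. Let $F^{(k)}$ denote its part with frequencies near the integer $k$. For a finite family $\mathbf F=(F_\nu)$ of admissible polynomials, put
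$$[\mathbf F]_{p,q}=\Big\|\,\big\|\,|F_\nu^{(k)}|_p\big\|_{\ell^p_\nu}\Big\|_{\ell^q_k}.$$

*Step 1: inputs.* We construct a family $\mathbf F$ of $J$ admissible polynomials whose frequencies lie in $[-2R,2R]$ and within $r/8$ of $r\mathbb Z$. Let $F_{\nu,\ell}$ be the part of $F_\nu$ near $r\ell$. We also construct trigonometric polynomials $E_{\nu,\ell}$, with frequencies in $[-2R,2R]$, and a number $H>0$, such that
$$|E_{\nu,\ell}|\le1,\qquad\sum_\ell E_{\nu,\ell}F_{\nu,\ell}\equiv H\quad\text{for each }\nu,\tag{10}$$
$$\frac{\tau^{u_1-u_2}HJ^{u_2}}{[\mathbf F]_{p_1,q_1}}\gtrsim\begin{cases}(R/r)^{a'}r^a&\text{in Case I},\\ r^{-u_2-d}R^{a'}&\text{in Case II}.\end{cases}\tag{11}$$
The parameters $K_i,M_i\ge1$ below are powers of two.

In Case I, let $K_1K_2\le R/r$ and $M_1M_2\le\max(1,r/8)$. Take the $J=K_2M_2$ polynomials
$$e^{i(2rK_1\kappa+M_1\mu)x}\big(P_{M_1}(x)+e^{irx}\tilde P_{M_1}(x)\big)\sum_{0\le k<K_1}e^{2irkx},$$
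where $0\le\kappa<K_2$ and $0\le\mu<M_2$. No frequency occurs twice in this family, so $[\mathbf F]_{p_1,q_1}=(2K_1K_2M_1M_2)^{v_1}$.

With $E_{\nu,\ell}=\overline{F_{\nu,\ell}}/\sqrt{2M_1}$, (10) holds with $H=K_1\sqrt{2M_1}$. The left side of (11) is then comparable to
$$K_1^{1-v_1}K_2^{u_2-v_1}M_1^{1/2-v_1}M_2^{u_2-v_1}.$$
Choose the best $(K_1,K_2)$ among $(1,1)$, $(R/r,1)$ and $(1,R/r)$, and choose $(M_1,M_2)$ in the same way. This gives (11).

In Case II, put $M=1/r$. Let $F_*(x)$ be $D_M(rx)$ if $p_1\le2$, and $P_{\max(1,M/8)}(rx)$ otherwise. For $K_1K_2\le R$, take the $J=K_2$ polynomials
$$e^{iK_1\kappa x}F_*(x)\sum_{0\le k<K_1}e^{ikx},\qquad0\le\kappa<K_2 .$$
Each nonzero $F_{\nu,\ell}$ is a monomial. Put $E_{\nu,\ell}=\overline{F_{\nu,\ell}}/|F_{\nu,\ell}|$ for these, and $E_{\nu,\ell}=0$ otherwise.

Then (10) holds with $H\approx K_1M$, and $[\mathbf F]_{p_1,q_1}\approx M^{1-u_1-d}(K_1K_2)^{v_1}$. The left side of (11) is comparable to $M^{u_2+d}K_1^{1-v_1}K_2^{u_2-v_1}$. Optimizing as before gives (11).

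*Step 2: outputs.* Put $S=\min(R,1/\tau)$ and $Z=R/S$. We construct a family $\mathbf G=(G_y)$ of $Y$ admissible polynomials, with frequencies in $[-R,R]$, such that
$$|G_y|\lesssim1,\qquad Y^{-u_1}[\mathbf G]_{p_2,q_2}\gtrsim S^{b_2}Z^{b_1}.\tag{12}$$
Recall that $b_i=\max\{0,v_2-\frac12,v_2-u_i\}$.

The three polynomials
$$1,\qquad S^{-1/2}P_S(x),\qquad S^{-1}\sum_{0\le k<S}e^{ikx}D_S(\tau x-2\pi k/S)$$
are admissible, since $\tau S\le1$. They are $O(1)$; for the third this follows from the decay of $D_S$. Their values of $[\,\cdot\,]_{p_2,q_2}$ are comparable to $1$, $S^{v_2-1/2}$ and $S^{v_2-u_2}$. Let $U$ be the one with the largest value.

Next consider the families $\{1\}$, $\{Z^{-1/2}P_Z\}$ and $\{e^{iyx}\}_{0\le y<Z}$. For these, $Y^{-u_1}[\,\cdot\,]_{p_2,q_2}$ equals $1$, $Z^{v_2-1/2}$ and $Z^{v_2-u_1}$. Let $\mathbf V=(V_y)$ be the one with the largest value.

Put $G_y(x)=U(x)V_y(Sx)$. Since $G_y^{(k+S\kappa)}=U^{(k)}\,\widehat{V_y}(\kappa)e^{iS\kappa x}$ for $0\le k<S$, we have $[\mathbf G]=[U][\mathbf V]$. This proves (12).

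*Step 3: assembly.* Put $\Phi_\tau(x)=\Phi(\tau x)$. Choose distinct integers $z_{\nu,y}$, and let $\mathcal T_{\nu,y}$ be translation by $Xz_{\nu,y}$, where $X$ is large. Define
$$f=\sum_{\nu,y}\mathcal T_{\nu,y}(\Phi_\tau F_\nu),\qquad h_\ell=c\sum_{\nu,y}\mathcal T_{\nu,y}(\Phi_\tau E_{\nu,\ell}G_y).$$
For a small $c>0$ independent of $r,R$, and all large $X$, these $h_\ell$ define an $(r,R)$-operator.

Since $\phi=1$ on $[-\frac14,\frac14]$, we have $\Box^r_\ell(\Phi_\tau F_\nu)=\Phi_\tau F_{\nu,\ell}$. So (10) gives
$$Tf=cH\sum_{\nu,y}\mathcal T_{\nu,y}(\Phi_\tau^2G_y)+o(1)\qquad(X\to\infty).\tag{13}$$
The error is a finite sum of products of Schwartz functions translated apart. It tends to zero in $L^{p_2}$, and hence in $\|\cdot\|_{p_2,q_2}$ by (P4).

For admissible $F$ we also have $\Box_k(\Phi_\tau^iF)=\Phi_\tau^iF^{(k)}$ for $i=1,2$. The $L^p$ quasi-norm of a finite sum of translates moving apart tends to the $\ell^p$ quasi-norm of their $L^p$ quasi-norms. Thus, for large $X$,
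$$\|f\|_{p_1,q_1}\approx\tau^{-u_1}Y^{u_1}[\mathbf F]_{p_1,q_1},\qquad\|Tf\|_{p_2,q_2}\approx\tau^{-u_2}HJ^{u_2}[\mathbf G]_{p_2,q_2}.$$
By (11) and (12), the ratio is $\gtrsim\mathcal N(r,R)$. ∎

## 4. Proof of Theorem 2

Put
$$R_j=2^{\lfloor j\delta\rfloor},\qquad B_j=2^{\lfloor j\beta\rfloor},\qquad r_j=2^{\lfloor j\min(\rho,\beta)\rfloor}.$$
Comparing the definitions gives $\mathcal N(r_j/t_j,R_j/t_j)\approx2^{j\Gamma}$. Also $\|f(t\,\cdot)\|_{p,q;t}=t^{-n/p}\|f\|_{p,q}$.

So, if $p_1\le p_2$, Proposition 6(i) gives
$$\|Tf\|_{p_2,q_2;t_j}\lesssim2^{jn(\Gamma+\alpha(u_1-u_2))}\|f\|_{p_1,q_1;t_j}\tag{14}$$
for all $(r_j,R_j)$-operators $T$ and all $f$ of bandwidth $O(B_j)$. Proposition 6(ii) gives pairs $T,f$ for which the reverse inequality holds.

### Sufficiency

Let $\sigma\in S^m_{\rho,\delta}$ and $f\in\mathcal S$. Put $f_j=\psi_j(D)f$ and $\sigma_j=\sigma\cdot(\psi_{j-1}+\psi_j+\psi_{j+1})$, with $\psi_{-1}=0$. Then $\sigma(x,D)f=\sum_j\sigma_j(x,D)f_j$.

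Take $\chi\in C_c^\infty(Q(1))$ equal to $1$ on $\operatorname{supp}\varphi$, and set
$$c_{j,\ell,\nu}(x)=(2\pi)^{-n}\int\sigma_j(x,r_j\zeta)\chi(\zeta-\ell)e^{-i\nu\cdot\zeta}\,d\zeta .$$
Fourier series expansion gives
$$\sigma_j(x,\xi)=\sum_{\ell,\nu}c_{j,\ell,\nu}(x)\,e^{i\nu\cdot\xi/r_j}\varphi(\xi/r_j-\ell).$$
Since $r_j\le2^{j\rho}$, integration by parts gives $|\partial^\gamma c_{j,\ell,\nu}|\lesssim2^{jm}R_j^{|\gamma|}\langle\nu\rangle^{-N}$ for every $N$. A further integration by parts gives
$$\|\Box_\mu^{R_j}c_{j,\ell,\nu}\|_\infty\le C_N2^{jm}\langle\mu\rangle^{-N}\langle\nu\rangle^{-N}.$$
Hence there are $(r_j,R_j)$-operators $T_j^{\mu,\nu}$ with
$$\sigma(x,D)f=C_N\sum_{\mu,\nu}\langle\mu\rangle^{-N}\langle\nu\rangle^{-N}\sum_jg_j^{\mu,\nu},\qquad g_j^{\mu,\nu}=2^{jm}e^{iR_j\mu\cdot x}\,T_j^{\mu,\nu}\big[f_j(\cdot+\nu/r_j)\big].\tag{15}$$
The series converges absolutely and uniformly.

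By Fatou's lemma and the $\min(1,p_2,q_2)$-triangle inequality, it suffices to prove, for fixed $\mu,\nu$ and $g_j=g_j^{\mu,\nu}$, that
$$\Big\|\sum_jg_j\Big\|_{M^{s_2,\alpha}_{p_2,q_2}}\lesssim\langle\mu\rangle^C\|f\|_{M^{s_1,\alpha}_{p_1,q_1}},\tag{16}$$
with $C$ independent of $N$.

Split $f_j$ into its $O(2^{jn(1-\beta)})$ nonzero pieces $\Box^{B_j}_\kappa f_j$. Their translates are mapped by $T_j^{\mu,\nu}$ to functions with spectra in $B_j\kappa+Q(5B_j)$. By (P1), (P2), (14) and Hölder's inequality in $\kappa$,
$$2^{js_2}\|g_j\|_{p_2,q_2;t_j}\lesssim2^{j\varepsilon}\,2^{js_1}\|f_j\|_{p_1,q_1;t_j}.$$
By (3), the $\ell^{q_2}$ quasi-norm of the left side is $O(\|f\|_{M^{s_1,\alpha}_{p_1,q_1}})$.

The spectrum of $g_j$ lies within $O(\langle\mu\rangle2^{j\delta})$ of $\operatorname{supp}\psi_j$. So (P3) applies to the terms with $2^{j(1-\delta)}\ge C_0\langle\mu\rangle$, for $C_0$ large. The remaining terms have $2^j\le\lambda$ and spectrum in $Q(\lambda)$, where $\lambda\approx\langle\mu\rangle^{1/(1-\delta)}$. By (P4), summing them costs only a power of $\lambda$. This proves (16).

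### Necessity

This part is valid for $\delta=1$ as well.

First test $\varphi(D)$ on sums of $J$ widely separated translates of a function with spectrum in $Q(\frac14)$. This gives $J^{u_2}\lesssim J^{u_1}$, so $p_1\le p_2$.

For $j\in4\mathbb N$, choose $T_j=\sum_\ell h_{j,\ell}\Box^{r_j}_\ell$ and $f_j$ that reverse (14), with $\|f_j\|_{p_1,q_1;t_j}=1$ and $\operatorname{spec}f_j\subset Q(4B_j)$. If $\rho\ge\beta$, then $r_j=B_j$, and we take $h_{j,\ell}$ independent of $\ell$.

Only the coefficients with $r_j\ell\in Q(5B_j)$ affect $T_jf_j$. We may therefore assume that $h_{j,\ell}$ has period $32B_j/r_j$ in each coordinate of $\ell$. Then $T_j$ commutes with multiplication by $e^{i\omega\cdot x}$ for $\omega\in32B_j\mathbb Z^n$.

Take $\eta\in C_c^\infty((16,72)^n)$ equal to $1$ on $[24,64]^n$, and define
$$\sigma(x,\xi)=\sum_{j\in4\mathbb N}2^{jm}\eta(2^{-j}\xi)\sum_\ell h_{j,\ell}(x)\varphi(\xi/r_j-\ell).\tag{17}$$
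Bernstein's inequality gives $|\partial^\gamma h_{j,\ell}|\lesssim2^{j\delta|\gamma|}$. If $\rho<\beta$, then $r_j\approx2^{j\rho}$. If $\rho\ge\beta$, the inner sum does not depend on $\xi$. In both cases $\sigma\in S^m_{\rho,\delta}$.

If $q_1>q_2$, let $\Omega_j=32B_j\mathbb Z^n\cap2^j[32,64)^n$, which has $\approx2^{jn(1-\beta)}$ points. If $q_1\le q_2$, let $\Omega_j$ consist of one point of this set. The cubes $\omega+Q(8B_j)$, $\omega\in\Omega_j$, lie in $2^j[24,64]^n$ and are at least $16B_j$ apart. Each $\operatorname{supp}\psi_i$ meets at most one of the sets $2^j[24,64]^n$, $j\in4\mathbb N$.

For a finitely supported sequence $(c_j)$, put
$$f=\sum_{j\in4\mathbb N}c_j2^{-js_1}(\#\Omega_j)^{-v_1}\sum_{\omega\in\Omega_j}e^{i\omega\cdot x}f_j .$$
Then $\sigma(x,D)f$ is the same sum with $f_j$ replaced by $2^{jm}T_jf_j$. By separation of the spectra and (P3),
$$\|f\|_{M^{s_1,\alpha}_{p_1,q_1}}\approx\|c_j\|_{\ell^{q_1}},\qquad\|\sigma(x,D)f\|_{M^{s_2,\alpha}_{p_2,q_2}}\gtrsim\|2^{j\varepsilon}c_j\|_{\ell^{q_2}}.$$
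So boundedness of this one operator forces (3). ∎

## 5. The corollaries, and Theorem 1 for $\delta<1$

Let $p_i=p$, $q_i=q$ and $s_1=s_2$, so that $\varepsilon=m+n\Gamma$. Then $b_1=b_2$, and
$$a+b_1=\Delta(p,q),\qquad a'-a=\big(1-\max\{\tfrac12,\tfrac1p,\tfrac1q\}\big)_+ .$$
Taking $\alpha=0$ gives Theorem 1 for $\delta<1$.

Moreover $a'+b_1\ge\frac12$, $u_2+d\ge\frac12$ and $d+(u_2-\frac12)_+=|\frac1p-\frac12|$. All terms in $\Gamma$ are nonnegative, and they vanish together exactly in the cases listed in Corollary 3.

For Corollary 4, take (17) with $\alpha=m=s_i=0$, $\rho=1$ and $\delta=\frac12$. Since $\Delta(p,q)>0$, the operator $T=\sigma(x,D)$ is unbounded on $M^{p,q}$.

We use the following standard facts (see [ST1, §4]). An operator in $\mathrm{Op}(S^0_{1,1/2})$ is $L^2$-bounded, has a kernel satisfying the standard estimates of all orders, and has its transpose in the same class. It acts on monomials by
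$$\sigma(x,D)x^\gamma=(-i\partial_\xi)^\gamma\big(e^{ix\cdot\xi}\sigma(x,\xi)\big)\big|_{\xi=0}.$$

Our symbol vanishes for $\xi\in Q(1)$. Also $\operatorname{spec}Tf\subset\bigcup_j2^j[12,76]^n$ for every $f\in\mathcal S$. So the transpose annihilates Schwartz functions with spectrum in $Q(1)$, and its symbol vanishes for $\xi\in Q(1)$ too. Both operators therefore annihilate all polynomials. ∎

## 6. Proof of Theorem 1 for $\delta=1$

Now $t_j=1$, $R_j=B_j=2^j$ and $r_j\approx2^{j\rho}$. Put $\bar a=\rho a+(1-\rho)a'$ and $b=b_1$. Then $m_*=-n(\bar a+b)$, and $b=0$ exactly when $q\ge\max(2,p)$. The necessity of $m\le m_*$ was proved in §4.

**Sufficiency.** Assume $m\le m_*$ and $\vartheta:=nb+m_*-m>0$. The expansion (15) remains valid. By (8),
$$\|A_1g_j\|_p\lesssim2^{j(m+n\bar a)}\|f_j\|_{p,q}.$$
Only $O(2^{in})$ of the $\Box_k$ meet $\operatorname{supp}\psi_i$. So (P1), (5) and Lemma 5(a) give $\|\psi_i(D)g\|_{p,q}\lesssim2^{inb}\|A_1g\|_p$. Hence
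$$\|\psi_i(D)g_j\|_{p,q}\lesssim2^{(i-j)nb}\,2^{j(m-m_*)}\|f_j\|_{p,q}.$$
The left side vanishes unless $2^{i-j}\lesssim\langle\mu\rangle$. It is therefore $\lesssim\langle\mu\rangle^C2^{-\vartheta|i-j|}\|f_j\|_{p,q}$ for all $i,j$. The $\min(1,p,q)$-triangle inequality and Young's inequality for sequences now give (16).

**Failure at the endpoint.** Let $b=0$ and $m=m_*=-n\bar a$. Then $q\ge2$.

Suppose that all operators in $\mathrm{Op}(S^m_{\rho,1})$ were bounded on $M^{p,q}$. The set of symbols with operator quasi-norm at most $k$ is closed, by Fatou's lemma. By Baire's theorem, the operator quasi-norms would then be bounded on bounded subsets of $S^m_{\rho,1}$. We show that they are not.

Fix $I\in\mathbb N$, and let $j\in\{4,8,\dots,4I\}$. Take the input families of Step 1 for $(r,R)=(r_j,2^j)$. Since $p_1=p_2$, repeating a family does not change the left side of (11). So we may assume that all these families have the same size $J$.

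Carry out Step 3 with the single output $G=1$ and the same translations for every $j$. Divide each input by its constant $cH$, and take tensor powers. By (11) and (13), we obtain $(r_j,2^j)$-operators $T_j$, functions $f_j$ with spectrum in $Q(4\cdot2^j)$, and a function $g$ independent of $j$, such that for large $X$
$$T_jf_j=g+o(1),\qquad\|g\|_{p,q}\approx J^{n/p},\qquad\|f_j\|_{p,q}\lesssim2^{jm}J^{n/p}.$$

Periodize the coefficients as in §4, and put $\omega_j=32\cdot2^j(1,\dots,1)$. Form the sum (17) over our finite set of $j$, with its $j$th term multiplied by $e^{-i\omega_j\cdot x}$. The resulting symbols $\sigma_I$ are bounded in $S^m_{\rho,1}$, uniformly in $I$ and $X$.

For $f=\sum_j2^{-jm}e^{i\omega_j\cdot x}f_j$ we have
$$\|f\|_{M^{p,q}}\lesssim I^{1/q}J^{n/p},\qquad\sigma_I(x,D)f=Ig+o(1)\quad(X\to\infty).$$
For large $X$, the operator quasi-norm is thus $\gtrsim I^{1-1/q}\ge I^{1/2}$. This is unbounded in $I$, a contradiction. ∎
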